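\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\pn}{\partial_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ov}{\overline{v}}
\allowdisplaybreaks

\begin{document}
\title{The critical exponent of a fully parabolic nutrient taxis system\\ in arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The fully parabolic chemotaxis-consumption system
\[
 u_t=\na\cdot(D(u)\na u)-\na\cdot(u\na v),\qquad v_t=\Delta v-uv
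\]
is studied in a smoothly bounded domain $\Om\subset\R^n$, without symmetry assumptions. The cells obey a no-flux condition, the nutrient enters according to $\pn v=\kappa(M-v)$, and $D$ generalizes $D(\xi)=(\xi+1)^{-\alpha}$.

If $n=2$ and $\alpha<1$, then all solutions are global and bounded. If $\alpha>1$, then in every domain of every dimension some smooth data of arbitrarily small mass lead to finite-time blow-up, and this also holds under the Dirichlet condition $v=M$. Thus the critical exponent $\alpha=1$, so far known for radial solutions of a parabolic-elliptic simplification, governs the fully parabolic Robin problem in every smoothly bounded planar domain.

The main step is a bound for all negative moments of $v$. It holds for every bounded positive diffusivity, however fast it decays.\\[5pt]
{\bf Key words:} chemotaxis; consumption; critical exponent; boundedness; blow-up\\
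{\bf MSC 2020:} 35B33, 35B44, 35B45, 35K51, 92C17
\end{abstract}

\section{Introduction}

Populations which move toward a nutrient while using it up, such as aerobic bacteria in a drop of water (\cite{tuval}), are commonly described by systems built on
\begin{equation}\label{00}
 u_t=\na\cdot(D(u)\na u)-\na\cdot(u\na v),\qquad \tau v_t=\Delta v-uv .
\end{equation}
A basic question is how much diffusion at large densities is needed to prevent singularities. For the prototype
\begin{equation}\label{proto}
 D(\xi)=K_D(\xi+1)^{-\alpha},\qquad \xi\ge0,
\end{equation}
this asks for a critical value of $\alpha$.

When $\tau>0$, the large-data literature known to us concerns $\alpha\le0$. Under no-flux conditions and for $\alpha=0$, classical solutions are global in the plane (\cite{taowin}) and, by a recent theorem of Shi, Wang and Yang (\cite{swy}), in all dimensions; for $\alpha<0$ see \cite{win_ans}. Exchange of nutrient with the surroundings is modeled by a Robin condition expressing Henry's law (\cite{braukhoff}). In that setting, Braukhoff and Tang (\cite{bt}) obtained global classical solutions in the plane for $\alpha=0$, even with fluid coupling. Porous medium diffusion is treated in \cite{tian}, and the case $\tau=\alpha=0$ in \cite{flm}.

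Blow-up has been detected for radial solutions with $\tau=0$ and Dirichlet data for $v$, first for repulsive taxis (\cite{wangwin}). For the attractive system (\ref{00}) in that setting, Winkler (\cite{win}) proved that all radial solutions in a ball are bounded if $\alpha<1$, complementing a blow-up result for $\alpha>1$ which is recalled in \cite{win}. His argument uses the elliptic equation and the symmetry to bound $\pn v$, and then interpolates in one dimension. Now $1$ is also the value at $n=1$ of the exponent $\frac2n-1$ known from systems with signal production (\cite{cw}). One may therefore ask whether this threshold survives when cells can also gather along the boundary, and when the nutrient is no longer in equilibrium.

\medskip\noindent
{\bf Criticality of $\alpha=1$ without symmetry and for $\tau>0$. Main results.}\quad
After rescaling $t$, $v$ and $D$ we may take $\tau=1$. In a bounded domain $\Om\subset\R^n$ with smooth boundary we consider
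\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_t=\na\cdot(D(u)\na u)-\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
 (D(u)\na u-u\na v)\cdot\nu=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\quad & x\in\Om,
\end{array}\right.
\end{equation}
with one of the following conditions, where $\kappa>0$ and $M>0$:
\begin{align}
 \pn v&=\kappa(M-v) &&\mbox{on }\pO, \tag{R}\\
 v&=M &&\mbox{on }\pO. \tag{D}
\end{align}

\begin{theo}\label{t1}
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, and let $D\in C^\infty([0,\infty))$ satisfy
\begin{equation}\label{Dlow}
 D(\xi)\ge k_D(\xi+1)^{-\alpha}\qquad\mbox{for all }\xi\ge0
\end{equation}
with some $k_D>0$ and some $\alpha<1$. Assume also that $\sup D<\infty$ or $\inf D>0$, as is the case whenever $D$ is monotone. Then for all $q>2$ and all $u_0,v_0\in W^{1,q}(\Om)$ with $u_0\ge0$ and $v_0>0$ in $\bom$, the problem (\ref{0}), (R) has a global classical solution, unique in the class from Lemma \ref{loc}, and
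\[
 \sup_{t>0}\|u(\cdot,t)\|_{L^\infty(\Om)}<\infty .
\]
\end{theo}

\begin{theo}\label{t2}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and let $D\in C^\infty([0,\infty))$ satisfy
\begin{equation}\label{Dup}
 0<D(\xi)\le K_D(\xi+1)^{-\alpha}\qquad\mbox{for all }\xi\ge0
\end{equation}
with some $K_D>0$ and some $\alpha>1$. Impose either (R) or (D). Let $u_0\in C^\infty(\bom)$ be nonnegative, and let $v_0\in C^\infty(\bom)$ be positive and satisfy the chosen boundary condition as well as $\pn v_0>0$ on $\pO$.

Then there are nonnegative $u_{0k}\in C^\infty(\bom)$ with $u_{0k}\to u_0$ in $L^1(\Om)$ such that the solutions of (\ref{0}) with data $(u_{0k},v_0)$ blow up at finite times, and these times tend to zero as $k\to\infty$.
\end{theo}

An admissible $v_0$ is the solution of $\Delta v_0=v_0$ under the chosen boundary condition, and $u_0\equiv0$ gives blow-up with arbitrarily small mass. For (\ref{proto}) and (R), the two theorems show that $\alpha=1$ is critical in every smoothly bounded planar domain. We do not decide the case $\alpha=1$. Nor do we prove boundedness for $n\ge3$ or under (D): the proof of Theorem \ref{t1} needs the bound on $\pn v$ supplied by (R), and the scale invariance of mass in the plane.

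The idea behind Theorem \ref{t1} is that consumption damps $u$ at the rate $uv$, while the inflow of nutrient amplifies it at a rate of at most $u^\alpha$. For $\alpha<1$ damping prevails, except where the nutrient is almost exhausted. If $\tau=0$, then $\io|\na\ln v|^2$ is controlled by the mass, and Trudinger's inequality bounds all negative moments of $v$. For $\tau=1$ this estimate holds only on average in time, which leaves room for a cluster that contracts on the parabolic scale and depletes $v$ as it does so. Section \ref{s3} excludes this. We show that once $v$ is small, each scale on which it drops further must leave a definite amount of mass behind.

Section \ref{s3} uses logarithmic estimates in the manner of Moser (\cite{moser}); limits of rescaled signals also play a central role in \cite{swy}. The entropy in Section \ref{s4} is that of \cite{dlm} and \cite{win_cpde}, with the boundary energy introduced in \cite{bt}.

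\section{Local existence and a basic identity}

Throughout, $c$ and $C$ denote positive constants which may change from line to line. We fix $d\in C^\infty(\bom)$ which is positive in $\Om$ and equals ${\rm dist}(\cdot,\pO)$ near $\pO$.

The diffusion matrix in (\ref{0}) is triangular. Amann's theory (\cite[Sections 14 and 15]{amann}) and the maximum principle therefore give the following.

\begin{lem}\label{loc}
Let $D\in C^\infty([0,\infty))$ be positive, let $q>\max\{2,n\}$, and let $u_0,v_0\in W^{1,q}(\Om)$ with $u_0\ge0$ and $v_0>0$ in $\bom$. In the case (D) let $v_0|_{\pO}=M$. Then there exist $\tm\in(0,\infty]$ and a unique solution with
\[
 u,v\in C^0([0,\tm);W^{1,q}(\Om))\cap C^\infty(\bom\times(0,\tm))
\]
such that either $\tm=\infty$ or $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$. Moreover,
\[
 u\ge0,\qquad \io u=m:=\io u_0,\qquad 0<v\le\oM:=\max\{M,\|v_0\|_{L^\infty(\Om)}\}.
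\]
\end{lem}

We may assume that $m>0$, so that $u>0$ in $\bom$ for $t>0$. We shall also use that the Green function of the heat equation, under the homogeneous version of (R) or (D), satisfies (\cite{ei})
\begin{equation}\label{green}
 |\na_xG(x,y,t)|\le Ct^{-\frac{n+1}2}e^{-c|x-y|^2/t}\qquad\mbox{for }x,y\in\Om\mbox{ and }0<t\le1 .
\end{equation}

Both theorems rely on the next identity. Functionals weighted by the signal are classical in this area (see e.g.\ \cite{tao}). The combination $ue^v$ is chosen because it eliminates $\Delta v$ without any help from cell diffusion.

\begin{lem}\label{ren}
Let $\psi\in C^2([0,\infty))$ and $\phi\in C^2(\bom)$, and put
\[
 z:=ue^v,\qquad U:=e^{-v}\psi(z),\qquad H:=e^{-v}\big(\psi(z)-z\psi'(z)\big).
\]
Then on $(0,\tm)$,
\begin{align}
 \ddt\io U\phi={}&-\io\psi''(z)e^vD(u)\big(|\na u|^2+u\na u\cdot\na v\big)\phi-\io\psi'(z)D(u)\na u\cdot\na\phi\nonumber\\
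 &+\io U\na v\cdot\na\phi+\io H\big(uv-|\na v|^2\big)\phi-\ib H\phi\,\pn v. \label{id}
\end{align}
If $\Theta=\Theta(u,v)$ is of class $C^1$ with $\Theta_u=\psi'(ue^v)D(u)$, then
\begin{equation}\label{id2}
 -\io\psi'(z)D(u)\na u\cdot\na\phi=\io\Theta\Delta\phi+\io\Theta_v\na v\cdot\na\phi-\ib\Theta\,\pn\phi .
\end{equation}
\end{lem}
\begin{proof}
As a function of $(u,v)$, $U$ satisfies $U_u=\psi'(z)$, $U_v=-H$ and $U-uU_u=H$. Hence
\[
 U_t+\na\cdot(U\na v)=\psi'(z)\na\cdot(D(u)\na u)+H\big(uv-|\na v|^2\big).
\]
On $\pO$ we have $\psi'(z)D(u)\pn u-U\pn v=-H\pn v$, so testing by $\phi$ gives (\ref{id}). For (\ref{id2}), write $\psi'(z)D(u)\na u=\na[\Theta(u,v)]-\Theta_v\na v$ and integrate by parts.
\end{proof}

\section{Negative moments of the nutrient}\label{s3}

In this section $n=2$, the boundary condition is (R), and $D$ is only required to satisfy $0<D\le K_D$. Constants may depend on the data, but not on time.

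Let $t_*:=\min\{1,\tm/2\}$ and $m_1:=m+\kappa|\pO|$. Given a center $(x_0,t_0)\in\bom\times[t_*,\tm)$, we write
\[
 \Om_r:=\Om\cap B_r(x_0),\qquad Q_r:=\Om_r\times(t_0-r^2,t_0),\qquad V(r):=\sup_{Q_r}v .
\]
We put $\iota(r):=1$ if $B_r(x_0)$ meets $\pO$, and $\iota(r):=0$ otherwise. Since $\pO$ is smooth, we can fix $r_0\in(0,\sqrt{t_*})$ such that for all $x_0\in\bom$ and $r\le r_0$ we have $|\Om_r|\ge r^2$, and $|\pO\cap B_r(x_0)|\ge r$ if $x_0\in\pO$, and
\begin{equation}\label{poin}
 \int_{\Om_r}f^2\le C(\beta)r^2\int_{\Om_r}|\na f|^2\qquad\mbox{whenever }|\{f=0\}\cap\Om_r|\ge\beta r^2 .
\end{equation}
Moreover, for $a\ge0$ and $r\le r_0$,
\begin{equation}\label{locmax}
 V(r/2)\le a+Cr^{-4}\iint_{Q_r}(v-a)_++Cr\iota(r).
\end{equation}
This is the local $L^1$-$L^\infty$ estimate for subsolutions of the heat equation with nonpositive normal derivative (\cite[Chapter VI]{lieb}). It is applied to $v-a$ if $\iota(r)=0$, and to $v-a+\kappa Md+C(t_0-t)$ if $\iota(r)=1$.

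The first two lemmata use nothing about $u$ except its mass.

\begin{lem}\label{l31}
(i) Let $a>0$, $b\ge0$, $W:=\big(\ln\frac a{v+b}\big)_+$ and $\zeta\in C^1(\bom;[0,1])$. Then for a.e.\ $t$,
\begin{equation}\label{log}
 \ddt\io W\zeta^2+\frac12\io|\na W|^2\zeta^2\le m_1+2\io|\na\zeta|^2 .
\end{equation}
(ii) We have $\io\ln(\oM/v)\le C$ on $(0,\tm)$.\\
(iii) If $y\in\pO$, $r\le r_0$, and $I\subset(0,\tm)$ is an interval of length $r^2$, then
\begin{equation}\label{bmean}
 \int_I\int_{\pO\cap B_r(y)}v\ge cr^4 .
\end{equation}
\end{lem}
\begin{proof}
(i) The function $\omega:=\ln\frac a{v+b}$ satisfies $\omega_t\le\Delta\omega-|\na\omega|^2+u$ and $\pn\omega\le\kappa$. Test by $j'(\omega)\zeta^2$, where $j$ is a smooth convex approximation of the positive part with $0\le j'\le1$, and use Young's inequality.

(ii) For $\omega:=\ln(\oM/v)\ge0$ we have
\[
 \ddt\io\omega+\io|\na\omega|^2+\kappa M\ib\frac1v=m_1 .
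\]
As $\io\omega\le C\io|\na\omega|+C\ib\omega$ and $\omega\le\oM/v$, this gives $\ddt\io\omega+c\io\omega\le C$.

(iii) Let $\delta>0$ be the mean of $v$ over $(\pO\cap B_r(y))\times I$, and let $F(v):=\frac v{v+\delta}$. Then $0\le F\le1$, $vF'\le1$ and $(F')^2\le-F''$. Testing the second equation by $F'(v)\zeta^2$ therefore gives
\[
 \ddt\io F(v)\zeta^2\ge\kappa M\ib F'(v)\zeta^2-m_1-\io|\na\zeta|^2 .
\]
Choose $\zeta=1$ in $B_r(y)$, supported in $B_{2r}(y)$, with $|\na\zeta|\le C/r$. Integration over $I$ shows that the mean of $F'(v)$ over $(\pO\cap B_r(y))\times I$ is at most $C/r$. Since $F'$ is convex, Jensen's inequality yields $\frac1{4\delta}=F'(\delta)\le C/r$, which implies (\ref{bmean}).
\end{proof}

Positivity thus propagates to smaller scales, though with an exponent that may be large.

\begin{lem}\label{l32}
For each $\beta>0$ there is $\gamma\ge1$, independent of the center, with the following property. If $r\le r_0$, $a>0$ and $|\{v\ge a\}\cap Q_r|\ge\beta r^4$, then
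\[
 \big|\{v(\cdot,t_0)\ge a(\rho/r)^\gamma\}\cap\Om_\rho\big|\ge\rho^2/\gamma\qquad\mbox{for all }\rho\in(0,r/2].
\]
\end{lem}
\begin{proof}
We may assume that $\beta\le\frac12$. Put $\theta:=(\beta/4\pi)^{1/2}$. The set $E$ of all $t\in(t_0-r^2,t_0-\theta^2r^2)$ for which $|\{v(\cdot,t)\ge a\}\cap\Om_r|\ge\beta r^2/2$ has measure at least $\theta^2r^2$.

Let $N\ge2$, $\eps:=e^{-N}$ and $W:=(\ln\frac a{v+\eps a})_+$, so that $0\le W\le N$. Using (\ref{log}) with a cutoff equal to $1$ in $B_r(x_0)$ and supported in $B_{2r}(x_0)$, we get $\iint_{Q_r}|\na W|^2\le CNr^2$. By (\ref{poin}) there is $t_1\in E$ with $\int_{\Om_r}W(\cdot,t_1)\le C\sqrt N r^2$. A second use of (\ref{log}), now with a cutoff supported in $B_r(x_0)$, gives
\[
 \int_{\Om_{r/2}}W(\cdot,t)\le C\sqrt Nr^2\qquad\mbox{for all }t\in[t_1,t_0].
\]
Here $C$ does not depend on $N$, and $W\ge N-\ln2$ where $v<\eps a$. For sufficiently large $N=N(\beta)$ we conclude that
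\[
 |\{v(\cdot,t)\ge\eps a\}\cap\Om_{\theta r}|\ge\tfrac12(\theta r)^2\qquad\mbox{for all }t\in[t_0-\theta^2r^2,t_0].
\]
So the hypothesis holds again for $(\theta r,\eps a)$, and by induction the last estimate holds for $(\theta^ir,\eps^ia)$ and all $i\ge1$. Given $\rho\le r/2$, choose $i$ with $\theta^ir\le\rho<\theta^{i-1}r$. Then $i\le2\log_2(r/\rho)$, and the claim follows.
\end{proof}

The next lemma is the core of the argument. It says that $v$ cannot drop appreciably on a scale which carries almost no mass at the final time. In it, $\Om_r$, $Q_r$, $V$ and $\iota$ refer to the center $(x_i,t_i)$.

\begin{lem}\label{l33}
Let $(x_i,t_i)\in\bom\times[t_*,\tm)$, $r_i\to0$, $V_i:=V(r_i)$ and $\Gamma>0$. Suppose that for each fixed $R\ge1$,
\begin{gather}
 V(Rr_i)\le(2R)^\Gamma V_i\quad\mbox{for large }i,\label{ha}\\
 V(Rr_i)-V(r_i/R)\to0\qquad\mbox{and}\qquad\int_{\Om_{Rr_i}\setminus\Om_{r_i/R}}u(\cdot,t_i)\to0.\label{hb}
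\end{gather}
Then along a subsequence, $V(r_i/2)/V_i\to1$ and $r_i\iota(r_i)/V_i\to0$.
\end{lem}
\begin{proof}
If $V_i\not\to0$, this is immediate from (\ref{hb}). So let $V_i\to0$. We pass to subsequences freely.

\smallskip\noindent\underline{Step 1: Rescaling.}
The domains $(\Om-x_i)/r_i$ converge to a set $\Om_\infty$ which is either $\R^2$ or a half-plane. In the second case the boundaries converge locally in $C^1$, and (\ref{bmean}) and (\ref{ha}) give $r_i\le CV_i$. In both cases, testing the second equation by $v\zeta^2$ with a cutoff $\zeta$ shows that for large $i$,
\begin{equation}\label{cacc}
 \iint_{Q_{Rr_i}}|\na v|^2\le C(R)V_i^2r_i^2 .
\end{equation}
Put
\[
 v_i(x,t):=V_i^{-1}v(x_i+r_ix,t_i+r_i^2t),\qquad u_i(x,t):=r_i^2u(x_i+r_ix,t_i+r_i^2t).
\]
Then $\partial_tv_i=\Delta v_i-u_iv_i$, $\int u_i=m$ and $|\pn v_i|\le Cr_i/V_i$. On bounded sets, $v_i$ is bounded in $L^\infty$ and $\na v_i$ is bounded in $L^2$. By the Aubin-Lions lemma, $v_i\to\ov$ a.e.\ in $\Om_\infty\times(-\infty,0)$. The limit is nonnegative and grows at most polynomially, and $\na\ov$ is square integrable on bounded sets.

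\smallskip\noindent\underline{Step 2: Consumption leaves mass behind.}
Fix $T>0$, $y\in\Om_\infty\setminus\{0\}$ and $\varrho\in(0,|y|)$. Let
\[
 \phi(x):=(\varrho^2-|x-y|^2)_+^3,\qquad\phi_i(x):=\phi\Big(\frac{x-x_i}{r_i}\Big),\qquad S_i:=\bom\cap{\rm supp}\,\phi_i .
\]
Let $\sigma_i:=1$ if $S_i$ meets $\pO$, and $\sigma_i:=0$ otherwise. We claim that for large $i$,
\begin{equation}\label{dep}
 \int_{-T}^0\int u_iv_i\phi\le C\Big\{\io u(\cdot,t_i)\phi_i+\sqrt{V_i}+\sigma_i\frac{r_i}{V_i}\Big\}=:C\eps_i ,
\end{equation}
with $C$ independent of $i$.

A direct computation gives $\Delta\phi\ge-18\varrho^{-2}\phi$. Also $\pn\phi_i\le0$ on $\pO$ for large $i$. Indeed, on the part of the rescaled boundary within $B_\varrho(y)$, if there is any, $(x-y)\cdot\nu$ tends uniformly to ${\rm dist}(y,\partial\Om_\infty)>0$.

We apply Lemma \ref{ren} with
\[
 k:=\frac1{V_ir_i^2},\qquad\psi(z):=\frac{kz}{k+z},\qquad\Theta(u,v):=\int_0^u\psi'(\xi e^v)D(\xi)\,d\xi .
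\]
Here $\psi''<0$, $z^2|\psi''|\le2k$, $z|\psi''|\le2\psi'$ and $H=e^{-v}kz^2/(k+z)^2$. Therefore
\[
 0\le H\le U\le\min\{u,k\},\qquad0\le\Theta\le K_DU,\qquad|\Theta_v|\le2\Theta .
\]
Since $|\na u|^2+u\na u\cdot\na v\ge-\frac14u^2|\na v|^2$, (\ref{id}) and (\ref{id2}) give
\begin{equation}\label{dep2}
 \ddt\io U\phi_i\ge-\frac C{r_i^2}\io U\phi_i+\io Huv\phi_i-Ce_i(t),
\end{equation}
where
\[
 e_i(t):=k\int_{S_i}|\na v|^2+\frac1{r_i}\int_{S_i}U|\na v|+\sigma_ikr_i .
\]
Let $I_i:=(t_i-Tr_i^2,t_i)$. From (\ref{cacc}) and $\io U^2\le km$ we obtain
\[
 \int_{I_i}e_i\le C\Big\{kV_i^2r_i^2+\frac1{r_i}(kr_i^2)^{\frac12}V_ir_i+\sigma_ikr_i^3\Big\}
 =C\Big\{V_i+\sqrt{V_i}+\sigma_i\frac{r_i}{V_i}\Big\}.
\]
Integrating (\ref{dep2}) from $t\in I_i$ to $t_i$ and using $U\le u$, we find that
\[
 \sup_{I_i}\io U\phi_i+\int_{I_i}\io Huv\phi_i\le C\eps_i .
\]
Considering the cases $z\le k$ and $z>k$ separately shows that $u\le CU+CHu/k$. Moreover, $v\le CV_i$ in $S_i\times I_i$. Hence
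\[
 \int_{-T}^0\int u_iv_i\phi=k\int_{I_i}\io uv\phi_i\le C\sup_{I_i}\io U\phi_i+C\int_{I_i}\io Huv\phi_i ,
\]
which proves (\ref{dep}). As $\varrho<|y|$, the first term in $\eps_i$ tends to zero by (\ref{hb}).

\smallskip\noindent\underline{Step 3: The limit solves the heat equation.}
Choosing $\overline{B_\varrho(y)}\subset\Om_\infty$ in (\ref{dep}), we see that $u_iv_i\to0$ in $L^1_{loc}((\Om_\infty\setminus\{0\})\times(-\infty,0))$. Thus
\begin{equation}\label{weak}
 \int_{-\infty}^0\int_{\Om_\infty}\big(\ov\varphi_t-\na\ov\cdot\na\varphi\big)=0
\end{equation}
for all $\varphi\in C_0^\infty((\Om_\infty\setminus\{0\})\times(-\infty,0))$. A point has zero capacity in $\R^2$, and $\na\ov$ is locally square integrable, so $\varphi$ need not vanish near $x=0$. Hence $\ov$ solves the heat equation in $\Om_\infty\times(-\infty,0)$.

\smallskip\noindent\underline{Step 4: The boundary flux disappears.}
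Let $\Om_\infty$ be a half-plane. We claim that $r_i/V_i\to0$. Otherwise $r_i/V_i\ge c$ along a subsequence. Introduce coordinates $(\xi_1,\xi_2)$ in which $\Om_\infty=\{\xi_2>0\}$. By the gradient bound, integrals of $v_i$ over bounded pieces of the lateral boundary differ by $O(\sqrt h)$, uniformly in $i$, from $1/h$ times the integrals over adjacent strips of width $h$. They therefore converge to the integrals of the trace of $\ov$, and (\ref{bmean}) gives
\[
 \int_{-3R^2}^{-2R^2}\int_{-R}^R\ov(\xi_1,0,t)\,d\xi_1dt\ge cR^4\qquad\mbox{for all }R\ge1,
\]
with $c$ independent of $R$. On the other hand, a nonnegative solution of the heat equation dominates the Poisson integral of its lateral boundary values. Applying this in $\{\xi_2>h\}$ and letting $h\searrow0$, we get
\[
 \ov(0,1,-1)\ge\int_0^\infty\int_\R\frac1{4\pi s^2}\,e^{-\frac{\xi_1^2+1}{4s}}\,\ov(\xi_1,0,-1-s)\,d\xi_1ds .
\]
On the rectangle belonging to $R$, the kernel is at least $cR^{-4}$. The rectangles for $R=1,2,4,\dots$ are disjoint, so the integral diverges. This is absurd, and the claim is proved.

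Now $\eps_i\to0$ for all the balls $B_\varrho(y)$ allowed in Step 2, and these cover $\overline{\Om_\infty}\setminus\{0\}$. Also $\pn v_i\to0$. As in Step 3, (\ref{weak}) follows for all $\varphi\in C_0^\infty(\R^2\times(-\infty,0))$. So the even reflection of $\ov$ solves the heat equation.

\smallskip\noindent\underline{Step 5: Conclusion.}
In both cases we have a nonnegative solution of the heat equation in $\R^2\times(-\infty,0)$ with polynomial growth. By interior derivative estimates it is a polynomial. Its leading parabolically homogeneous part is again a solution which is nonnegative for $t\le0$. If its degree were positive, it would vanish at $(0,0)$, and hence identically by the strong maximum principle. So $\ov$ is constant.

We know that $r_i\iota(2r_i)/V_i\to0$. Hence (\ref{locmax}) with $r=2r_i$ and $a=\ov V_i$ gives $1\le\ov$. Since $\ov\le\liminf V(r_i/2)/V_i$ and $V(r_i/2)\le V_i$, the proof is complete.
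\end{proof}

The total mass is finite, so Lemma \ref{l33} applies on most scales. This makes the exponent from Lemma \ref{l32} arbitrarily small.

\begin{lem}\label{l34}
Let $\rho_j:=2^{-j}r_0$. There is $c>0$ such that for each $\eps>0$ one can find $J_0$ with
\[
 \big|\{v(\cdot,t_0)\ge\rho_J^\eps\}\cap\Om_{\rho_J}\big|\ge c\rho_J^2\qquad\mbox{for all }J\ge J_0\mbox{ and all centers }(x_0,t_0).
\]
\end{lem}
\begin{proof}
Put $\delta_j:=\log_2\big(V(\rho_j)/V(\rho_{j+1})\big)\ge0$. For small $\eta\in(0,1)$, call $j$ {\em good} if
\[
 \delta_j\le\eta\qquad\mbox{and}\qquad\rho_j\iota(\rho_j)\le\eta V(\rho_j),
\]
and {\em bad} otherwise.

If $j$ is good and $\eta$ is below a fixed constant, then (\ref{locmax}) with $a=0$ gives $\iint_{Q_{\rho_j}}v\ge cV(\rho_j)\rho_j^4$. Hence $v\ge cV(\rho_j)$ on a fixed fraction of $Q_{\rho_j}$. By Lemma \ref{l31} (ii) the same is true for $j=0$, and $V(\rho_0)\ge c$. Lemma \ref{l32} thus provides $\gamma\ge1$, independent of $\eta$ and of the center, such that if $j$ is good or $j=0$, then for all $l\ge1$,
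\begin{equation}\label{block}
 \big|\{v(\cdot,t_0)\ge2^{-\gamma l}V(\rho_j)\}\cap\Om_{\rho_{j+l}}\big|\ge\rho_{j+l}^2/\gamma,
 \qquad\mbox{and hence}\qquad\delta_j+\dots+\delta_{j+l-1}\le\gamma l .
\end{equation}

We claim that for all large $J$, uniformly in the center, at most $\eta J$ of the indices $j<J$ are bad. Suppose that this fails for a sequence of centers and a sequence $J\to\infty$. We discard two sets of indices.

First, $\sum_{j<J}\delta_j\le\gamma J$ by (\ref{block}). Let $\Gamma:=6\gamma/\eta$. By the weak type $(1,1)$ inequality for the discrete maximal function, all but at most $\eta J/2$ indices $j<J$ satisfy
\begin{equation}\label{temp}
 \delta_{j-l}+\dots+\delta_{j-1}\le\Gamma l\qquad\mbox{for }1\le l\le j .
\end{equation}
Second, $f_j:=V(\rho_j)+\int_{\Om_{\rho_j}}u(\cdot,t_0)$ is a sum of two nonincreasing sequences, and $0\le f_j\le\oM+m$. With $L:=\lfloor J^{1/3}\rfloor$ we have $\sum_{j\ge L}(f_{j-L}-f_{j+L})\le2L(\oM+m)$. So all but $O(J^{2/3})$ indices satisfy
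\begin{equation}\label{flat}
 j\ge L\qquad\mbox{and}\qquad f_{j-L}-f_{j+L}\le1/L .
\end{equation}
For large $J$, some bad index $j$ thus satisfies both (\ref{temp}) and (\ref{flat}). The corresponding radii $\rho_j$ tend to zero and fulfill (\ref{ha}) and (\ref{hb}). By Lemma \ref{l33}, some of these indices are good. This contradiction proves the claim.

Now split $\{0,\dots,J-1\}$ into blocks, starting a new block at each good index. A block consisting of a single good index contributes at most $\eta$ to $\sum\delta_j$. The length of any other block is at most twice the number of its bad indices. By (\ref{block}),
\[
 \sum_{j<J}\delta_j\le(1+2\gamma)\eta J .
\]
The last block has length at most $\eta J+1$. Applying (\ref{block}) to it, we find that $v(\cdot,t_0)\ge c\,2^{-(1+3\gamma)\eta J}$ on a subset of $\Om_{\rho_J}$ of measure at least $\rho_J^2/\gamma$. It remains to choose $\eta$ with $(1+3\gamma)\eta<\eps$.
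\end{proof}

One more use of (\ref{log}) turns this into the estimate we need.

\begin{lem}\label{l35}
For each $p>0$ there is $C(p)>0$ such that $\io v^{-p}\le C(p)$ on $(0,\tm)$.
\end{lem}
\begin{proof}
Let $\eps:=\frac1{2p}$, $r:=\rho_J$ and $W:=(\ln\frac{r^\eps}v)_+$, where $J\ge J_0$ is so large that $W=0$ for $t\le t_*$. Cover $\Om$ by balls of radius $r$ with centers in $\bom$ and bounded overlap. By Lemma \ref{l34} and (\ref{poin}), $\io W^2\le Cr^2\io|\na W|^2$ for $t\ge t_*$. So (\ref{log}) with $\zeta\equiv1$ shows that $y:=\io W$ satisfies $y'+cr^{-2}y^2\le m_1$, whence $y\le Cr$. Thus $|\{v(\cdot,t)\le r^\eps/e\}|\le Cr$. As $J$ was arbitrary, $|\{v(\cdot,t)\le\lambda\}|\le C\lambda^{2p}$ for all $\lambda>0$ and all $t$, which gives the claim.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Enlarging $\alpha$ if necessary, we assume that $\alpha\in(0,1)$. In the following four lemmata we also assume that $\sup D<\infty$; the easier case $\inf D>0$ is treated at the end. All estimates are for $t\in[t_*,\tm)$.

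The restriction $\alpha<1$ enters through the following control of boundary integrals.

\begin{lem}\label{l41}
For all $p\ge1$ and $\eta>0$,
\[
 \ib u^p+\io u^{p+\alpha}\le\eta\io u^{p-2}D(u)|\na u|^2+\eta\io u^{p+1}v+C(p,\eta).
\]
\end{lem}
\begin{proof}
By the trace embedding $W^{1,1}(\Om)\hookrightarrow L^1(\pO)$, Young's inequality and (\ref{Dlow}),
\[
 \ib u^p\le C\io u^{p-1}|\na u|+C\io u^p\le\eta\io u^{p-2}D(u)|\na u|^2+C\io u^{p+\alpha}+C .
\]
For each $\eta'>0$ we have $u^{p+\alpha}\le\eta'u^{p+1}v+C(\eta')v^{-\frac{p+\alpha}{1-\alpha}}$. Now use Lemma \ref{l35}.
\end{proof}

This allows us to close the entropy inequality.

\begin{lem}\label{l42}
The function $h:=1+\io|\na^2v|^2+\io|\na v|^4$ satisfies
\begin{equation}\label{hint}
 \int_{t_1}^{t_2}h\le C(1+t_2-t_1)\qquad\mbox{whenever }t_*\le t_1<t_2<\tm .
\end{equation}
\end{lem}
\begin{proof}
For $s:=\sqrt v$ we have $s_t=\Delta s+|\na s|^2/s-us/2$ and $\pn s=g(s):=\frac\kappa2(\frac Ms-s)$. Let
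\[
 {\cal F}:=\io u\ln u+2\io|\na s|^2+\kappa\ib(v-M\ln v),\qquad P:=\io\frac{|\na s|^4}{s^2},\qquad{\cal E}:=\io|\na^2s|^2+P .
\]
Using $4g(s)s_t=-\kappa\partial_t(v-M\ln v)$ and $2s\Delta s=\Delta v-2|\na s|^2$, we compute
\begin{equation}\label{ent}
 {\cal F}'+\io\frac{D(u)}u|\na u|^2+2\io u|\na s|^2+4I=\ib u\,\pn v,\qquad I:=\io\Delta s\Big(\Delta s+\frac{|\na s|^2}s\Big).
\end{equation}
Let $K$ be the curvature of $\pO$ and $\partial_\sigma$ the tangential derivative. Since $g'<0$,
\[
 \io(\Delta s)^2-\io|\na^2s|^2=\ib\big(K|\na s|^2-2g'(s)(\partial_\sigma s)^2\big)\ge-C\ib|\na s|^2 .
\]
Put $A:=\na^2s-\na s\otimes\na s/s$ and $S:=\io\na\cdot(|\na s|^2\na s/s)=\ib|\na s|^2g(s)/s$. Then $S\ge-\frac\kappa2\ib|\na s|^2$. Expanding the divergence gives
\[
 \io|\na^2s|^2+\io\frac{|\na s|^2\Delta s}s=\io|A|^2+S
\]
and
\[
 S=2P+\io\frac{|\na s|^2{\rm tr}A+2\na s\cdot A\na s}s\ge P-3\io|A|^2 .
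\]
We use the last bound for $\frac16S$ and the boundary bound for $\frac56S$. This yields
\[
 I\ge\frac12\io|A|^2+\frac16P-C\ib|\na s|^2\ge c\,{\cal E}-C\ib|\na s|^2 .
\]
As $s$ is bounded, the trace inequality gives $\ib|\na s|^2+\io|\na s|^2\le\eta{\cal E}+C(\eta)$ for each $\eta>0$. Moreover, $v-M\ln v\le C+Cg(s)^2\le C+C|\na s|^2$ on $\pO$. So for any positive $D$, (\ref{ent}) leads to
\begin{equation}\label{ent2}
 {\cal F}'+\io\frac{D(u)}u|\na u|^2+c\,{\cal E}\le C\ib u+C,\qquad-C\le{\cal F}\le\io u\ln u+C{\cal E}+C .
\end{equation}
We also note that $\io|\na^2v|^2/v+\io|\na v|^4/v^3\le C{\cal E}$.

The damping term is still missing. With $\Phi(u):=\int_0^uD\le Cu$, Young's inequality gives
\begin{align*}
 \ddt\io uv&=\io(\Phi(u)+u)\Delta v+\io u|\na v|^2-\io u^2v-\ib\Phi(u)\pn v\\
 &\le-\frac12\io u^2v+C{\cal E}+C\ib u .
\end{align*}
For small $\delta>0$ let ${\cal F}_1:={\cal F}+\delta\io uv$. By (\ref{ent2}) and Lemma \ref{l41} with $p=1$,
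\[
 {\cal F}_1'+c\,{\cal F}_1+c\,{\cal E}\le C .
\]
Hence ${\cal F}_1$ is bounded, and integration in time proves (\ref{hint}).
\end{proof}

For higher powers of $u$, damping comes directly from Lemma \ref{ren}.

\begin{lem}\label{l43}
For each $p\ge2$,
\[
 \ddt\io u^pe^{(p-1)v}+c(p)\io u^{p+1}v+\io u^{p+\alpha}\le C(p)\io u^p|\na v|^2+C(p).
\]
\end{lem}
\begin{proof}
Take $\psi(z)=z^p$ and $\phi\equiv1$ in (\ref{id}), so that $U=u^pe^{(p-1)v}$ and $H=-(p-1)U$. Since $D$, $v$ and $\pn v$ are bounded,
\[
 \ddt\io U+c\io u^{p-2}D(u)|\na u|^2+c\io u^{p+1}v\le C\io u^p|\na v|^2+C\ib u^p .
\]
Apply Lemma \ref{l41}.
\end{proof}

We shall use the following consequence of (\ref{hint}) and Gronwall's lemma. A function $y\ge0$ is bounded on $[t_*,\tm)$ if, with $C$ independent of $L$,
\begin{equation}\label{gron}
 y'+Ly\le Chy+C(L)h\qquad\mbox{for every }L>0 .
\end{equation}

\begin{lem}\label{l44}
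We have $\sup_{t\in[t_*,\tm)}\io u^2<\infty$.
\end{lem}
\begin{proof}
Since $-\pn v/v\le\kappa$, an integration by parts gives
\[
 \io\frac{|\na v|^6}{v^2}\le\io\frac1v\na\cdot(|\na v|^4\na v)+\kappa\ib|\na v|^4 .
\]
By Young's inequality and the trace inequality, it follows that
\begin{equation}\label{six}
 \io\frac{|\na v|^6}{v^2}\le C\io|\na v|^2|\na^2v|^2+Ch .
\end{equation}
Put $w:=(v-M)e^{-\kappa d}$. Then $\pn w=0$ and $w_t=\Delta w+f$ with $|f|\le C(uv+|\na w|+1)$. Let $X:=\io|\na w|^2|\na^2w|^2$. Then $\io|\na^2w|^2+\io|\na w|^4\le Ch$, and the right-hand side of (\ref{six}) is at most $CX+Ch$. As $u^2|\na v|^2\le\eta u^3v+C(\eta)|\na v|^6/v^2$, Lemma \ref{l43} gives $c_1,c_2>0$ with
\begin{equation}\label{u2}
 \ddt\io u^2e^v+c_1\io u^3v+\io u^{2+\alpha}\le c_2X+Ch .
\end{equation}
Next, $\pn w=0$ implies $\pn|\na w|^2\le C|\na w|^2$ on $\pO$. Therefore
\begin{align*}
 \ddt\io|\na w|^4+4X&\le C\ib|\na w|^4+C\io|f||\na w|^2|\na^2w|\\
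 &\le X+C\io u^2v^2|\na w|^2+Ch\\
 &\le X+\frac{c_1}{c_2}\io u^3v+C\io|\na w|^6+Ch .
\end{align*}
We apply the planar inequality $\|\varphi\|_{L^3}^3\le C\|\varphi\|_{W^{1,2}}\|\varphi\|_{L^2}^2$ to $\varphi=|\na w|^2$. It bounds the term containing $\io|\na w|^6$ by $X+Ch\io|\na w|^4+Ch$. Together with (\ref{u2}), this shows that $y:=\io u^2e^v+c_2\io|\na w|^4$ satisfies
\[
 y'+\io u^{2+\alpha}\le Chy+Ch .
\]
Since $Ly\le\io u^{2+\alpha}+C(L)h$, we arrive at (\ref{gron}).
\end{proof}

What remains is a bootstrap argument.

\begin{proof}[Proof of Theorem \ref{t1}]
We first bound $\io u^3$. If $\sup D<\infty$, then Lemma \ref{l44} and (\ref{green}) bound $\na v$ in $L^p(\Om)$ for each finite $p$. Hence $\io u^3|\na v|^2\le\eta\io u^{3+\alpha}+C(\eta)$, and Lemma \ref{l43} with $p=3$ gives the bound.

If instead $\inf D>0$, we use mass conservation and the trace and Gagliardo-Nirenberg inequalities to get
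\[
 \ib u+\io u|\ln u|\le\eta\io\frac{|\na u|^2}u+C(\eta).
\]
So (\ref{ent2}) again implies (\ref{hint}). For $y:=\io u^3$ we have
\[
 y'+2c\io|\na u^{\frac32}|^2\le C\|u^{\frac32}\|_{L^4}^2\|\na v\|_{L^4}^2\le c\io|\na u^{\frac32}|^2+Chy,
\]
as well as $Ly\le c\io|\na u^{3/2}|^2+C(L)$. Thus (\ref{gron}) applies.

In both cases, (\ref{green}) now shows that $\na v$ is bounded in $\Om\times[t_*,\tm)$. We finish with the iteration of \cite{alikakos}, keeping track of the ellipticity. For $T\in(t_*,\tm)$ let
\[
 N:=1+\sup_{\Om\times(t_*,T)}u,\qquad\lambda:=\min\{1,k_D\}N^{-\alpha},
\]
so that $D(u)\ge\lambda$ in $\Om\times(t_*,T)$. For $p\ge2$, with $C$ independent of $p$ and $T$,
\[
 \ddt\io u^p+\lambda\io|\na u^{\frac p2}|^2\le\frac{Cp^2}\lambda\io u^p .
\]
We use Nash's inequality $\|\varphi\|_{L^2}^2\le\eta\|\na\varphi\|_{L^2}^2+C\eta^{-1}\|\varphi\|_{L^1}^2$ with $\eta=c\lambda^2/p^2$. An ODE comparison gives
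\[
 \sup_{(t_*,T)}\io u^p\le\max\Big\{\io u^p(\cdot,t_*),\ \frac{Cp^2}{\lambda^2}\sup_{(t_*,T)}\Big(\io u^{\frac p2}\Big)^2\Big\}.
\]
We iterate over $p=4,8,16,\dots$, for which $\sum\frac2p=1$, and obtain $N\le C/\lambda\le CN^\alpha$. Since $\alpha<1$, this bounds $N$ independently of $T$. Lemma \ref{loc} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Now let $n\ge1$ and assume (\ref{Dup}). Fix $\eps\in(0,\frac16]$ with $1+6\eps\le\alpha$. Fix also $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For large $k$ put
\[
 u_{0k}:=u_0+k\,\zeta(k^{1+\eps}d).
\]
Then $\|u_{0k}-u_0\|_{L^1(\Om)}\le Ck^{-\eps}$. Let $(u,v)$ be the solution with data $(u_{0k},v_0)$ and let $\tm$ be its existence time. In this section, no constant depends on $k$.

Since $\pn v_0>0$, there are $\mu>0$ and $d_0>0$ such that $|\na d|=1$ and $\na v_0\cdot\na d\le-2\mu$ in $\{d\le d_0\}$. We first show that the added layer cannot switch off this drift toward the boundary, even if $u$ becomes unbounded.

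\begin{lem}\label{l51}
There is $T_0>0$, independent of $k$, such that for $t<\min\{T_0,\tm\}$,
\begin{equation}\label{drift}
 |\na v|\le C\quad\mbox{in }\Om,\qquad\na v\cdot\na d\le-\mu\quad\mbox{in }\{d\le d_0\}.
\end{equation}
\end{lem}
\begin{proof}
The function $v-v_0$ satisfies a homogeneous boundary condition, so
\begin{equation}\label{duh}
 \na v(x,t)-\na v_0(x)=\int_0^t\io\na_xG(x,y,t-s)\,(\Delta v_0-uv)(y,s)\,dy\,ds .
\end{equation}
In particular, $\na v$ is continuous up to $t=0$. Let $T_1\le\min\{1,\tm\}$ be maximal with the property that $|\na v-\na v_0|\le\mu$ for $t<T_1$. Then (\ref{drift}) holds for $t<T_1$.

Put $\gamma:=\frac1{1+\eps}\in(\frac1\alpha,1)$. Choose $p>\alpha$ so large that $a:=\gamma p\ge2$ and $\vartheta:=1-\gamma-\frac np>0$. We use (\ref{id}) with $\psi(z)=z^p$ and $\phi=d^a$. The boundary term vanishes. By Young's inequality and (\ref{Dup}), the sum of the first two terms is at most $C\io u^{p-\alpha}d^{a-2}$. By (\ref{drift}), $y:=\io u^pe^{(p-1)v}d^a$ therefore satisfies
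\[
 y'\le Cy+\io\big(Cu^{p-\alpha}d^{a-2}-\mu u^pd^{a-1}\big)\qquad\mbox{on }(0,T_1).
\]
The integrand is positive only where $u\le Cd^{-1/\alpha}$. It is thus at most $Cd^{a-1-p/\alpha}$, which is integrable because $\gamma>1/\alpha$. Since $d^\gamma u_{0k}\le C$, we conclude that $\|d^\gamma u\|_{L^p(\Om)}\le C$ on $(0,T_1)$.

For $p':=\frac p{p-1}$ we have $\gamma p'<1$, so that $\int_{\Om\cap B_\rho(x)}d^{-\gamma p'}\le C\rho^{n-\gamma p'}$ for all $x$ and $\rho$. Hence (\ref{green}) gives
\[
 \|d^{-\gamma}\na_xG(x,\cdot,t)\|_{L^{p'}(\Om)}\le Ct^{-1+\vartheta/2}.
\]
By (\ref{duh}) and H\"older's inequality, $|\na v-\na v_0|\le Ct^{\vartheta/2}$ for $t<T_1$. If $T_0\in(0,1)$ satisfies $CT_0^{\vartheta/2}<\mu$, then $T_1\ge\min\{T_0,\tm\}$.
\end{proof}

Next, the density stays large in a thin layer, so that diffusion is weak there. We put
\[
 \Psi(\xi):=\int_\xi^\infty D,\qquad\omega:=k^{1+4\eps},\qquad\delta:=k^{-1-5\eps}.
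\]
By (\ref{Dup}), $0\le\Psi(\xi)\le C(\xi+1)^{1-\alpha}$.

\begin{lem}\label{l52}
For large $k$ and all $t<\min\{1/\omega,\tm\}$,
\[
 \int_{\{d<\delta\}}\Psi(u)\le Ck^{-6\eps}\delta .
\]
\end{lem}
\begin{proof}
For large $k$ we have $1/\omega\le T_0$, so (\ref{drift}) is available. Fix $p\ge3$ with $4\eps p\ge1+11\eps$, and write $Z:=(k-z)_+$. We apply Lemma \ref{ren} with
\[
 \psi(z):=(k-z)_+^p,\qquad\phi:=\exp(-k^{1+2\eps}d),\qquad\Theta:=-\int_u^\infty\psi'(\xi e^v)D(\xi)\,d\xi .
\]
If $z<k$, then $\int_u^{ke^{-v}}D\le CZ/k$. Indeed, for $z\ge k/2$ the integrand is at most $C/k$ and the interval has length at most $Z$. For $z<k/2$ the integral is at most $\Psi(0)\le2\Psi(0)Z/k$. Consequently,
\[
 0\le\Theta\le CZ^p/k,\qquad|\Theta_v|\le CZ^{p-1},\qquad0\le H\le CkZ^{p-1}.
\]
Both boundary terms in (\ref{id}) and (\ref{id2}) are nonpositive, because $\pn v>0$ and $\pn\phi>0$. Furthermore, $|\na\phi|\le C\omega\phi$, $|\Delta\phi|\le Ck\omega\phi$ and $\omega\le k^2$, and $u\le k$ where $Z>0$. So $y:=\io e^{-v}Z^p\phi$ satisfies
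\[
 y'\le C\io\big(\omega Z^p+k^2Z^{p-1}+k^2Z^{p-2}\big)\phi\le C\omega\Big\{y+\Big(\frac{k^2}\omega\Big)^p\Big\}.
\]
Initially $Z=0$ in $\{d\le k^{-1-\eps}\}$, so that $y(0)\le Ck^pe^{-k^\eps}\le C$. Hence $y\le Ck^{(1-4\eps)p}$ for the times under consideration. As $\phi\ge1/e$ in $\{d<\delta\}$, it follows that
\[
 |\{d<\delta,\ z\le k/2\}|\le Ck^{-4\eps p}\le Ck^{-6\eps}\delta .
\]
On this set we use $\Psi\le\Psi(0)$. On the rest of $\{d<\delta\}$ we have $\Psi(u)\le Ck^{1-\alpha}\le Ck^{-6\eps}$.
\end{proof}

A moment argument in this layer now forces blow-up.

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $k$ is large and $\tm>1/\omega$. Let $\phi:=(1-d/\delta)_+^2\in W^{2,\infty}(\Om)$ and $Y:=\io u\phi$. Then $|\Delta\phi|\le C\delta^{-2}$ and $\pn\phi>0$, and (\ref{drift}) gives $\na v\cdot\na\phi\ge\frac{2\mu}\delta\phi$. Since $D(u)\na u=-\na\Psi(u)$, Lemma \ref{l52} shows that on $(0,1/\omega)$,
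\[
 Y'=-\io\Psi(u)\Delta\phi+\ib\Psi(u)\pn\phi+\io u\na v\cdot\na\phi\ge\frac{2\mu}\delta\big(Y-Ck^{-6\eps}\big).
\]
On the other hand, $Y(0)\ge ck\delta=ck^{-5\eps}$. As $\frac1{\omega\delta}=k^\eps$, we obtain for large $k$ that
\[
 Y(1/\omega)\ge\frac c2\,k^{-5\eps}e^{2\mu k^\eps}.
\]
For large $k$ this contradicts $Y\le\io u_{0k}\le C$. Therefore $\tm\le k^{-1-4\eps}$ for all large $k$, and by Lemma \ref{loc}, $u$ becomes unbounded as $t\nearrow\tm$.
\end{proof}

\end{document}
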